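\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Img}{Image}
\DeclareMathOperator{\st}{st}
\newcommand{\M}{\mathcal{M}(T)}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\asy}{\textnormal{as}(T)}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\title{Mapping Class Groups of Minimal Subshifts from Linear to Polynomial Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $(X,T)$ be a minimal subshift with complexity function $P_X$ and mapping class group $\mathcal{M}(T)$. We show that if $\liminf P_X(n)/n<\infty$, then $\mathcal{M}(T)$ is finite unless $(X,T)$ is flow equivalent to a primitive substitution, in which case it is finite-by-$\mathbb{Z}$. No assumption on infinitesimals is needed, the bound we give for the finite part is sharp, and all such groups occur. Under the weaker condition $\liminf P_X(n)/(n\log n)<\infty$, the groups that occur are exactly the countable locally finite groups and the finite-by-$\mathbb{Z}$ groups. We also show that $\mathcal{M}(T)$ is amenable for every minimal subshift of polynomial complexity.
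\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
By a minimal subshift $(X,T)$ we always mean an infinite one, over a finite alphabet. Its suspension $\Sigma_TX$ carries a flow, whose orbits are called leaves. The homeomorphisms of $\Sigma_TX$ that preserve the direction of the flow, taken up to isotopy, form the mapping class group $\M$. This countable group depends only on the flow equivalence class of $(X,T)$. It contains $\Aut(T_C)/\langle T_C\rangle$ for the return map $T_C$ to any non-empty clopen set $C$. Our aim is to describe $\M$ in terms of the number $P_X(n)$ of words of length $n$ in $X$.

Much is known about the corresponding problem for automorphisms of minimal subshifts. The group $\Aut(T)/\langle T\rangle$ is finite for linear complexity \cite{CKlin,DDMP} and for finite topological rank \cite{EM}. It is locally finite for complexity $n(\log\log n)^{o(1)}$ \cite{PaS}, torsion for subquadratic complexity \cite{CKquad}, and amenable for polynomial and some stretched exponential complexities \cite{CKstr}. Boyle and Chuysurichay \cite[Question 3.9]{BC} asked whether low complexity also restricts $\M$. The best answers we know of are two theorems of Schmieding and Yang \cite[Theorems 5.1 and 6.1]{SY}. They proved that $\M$ is finite-by-$\Z$ (it has a finite normal subgroup with quotient $\Z$) for a primitive substitution. They also proved that $\M$ is virtually abelian if $\liminf P_X(n)/n<\infty$ and the group of coinvariants has no non-zero infinitesimals.

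We remove the condition on infinitesimals and determine the group. Say that $(X,T)$ is \emph{of substitution type} if it is flow equivalent to the subshift of a primitive substitution.

\begin{theorem}[see Theorem \ref{thm:lin}]\label{A}
Let $(X,T)$ be a minimal subshift with $\liminf P_X(n)/n<\infty$. The elements of finite order in $\M$ form a normal subgroup $\F$, of order at most $\liminf P_X(n)/n$, and
\[
\M\cong\begin{cases}\F\rtimes\Z&\text{if $(X,T)$ is of substitution type,}\\ \F&\text{otherwise.}\end{cases}
\]
Moreover $\F\cong\Aut(T_C)/\langle T_C\rangle$ for some clopen $C\subset X$.
\end{theorem}

The same dichotomy holds whenever there are finitely many asymptotic leaves, and in particular for finite topological rank. For substitutions, the finite-by-$\Z$ structure is the result of \cite{SY}, which we reprove along the way. The next two theorems go beyond linear complexity, where there can be infinitely many asymptotic leaves and ergodic measures.

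\begin{theorem}[see Theorem \ref{thm:log}]\label{B}
Let $(X,T)$ be a minimal subshift with $\liminf P_X(n)/(n\log n)<\infty$. Then either $\M$ is locally finite, or $(X,T)$ is of substitution type.
\end{theorem}

\begin{theorem}[see Theorem \ref{thm:poly}]\label{C}
Let $(X,T)$ be a minimal subshift with $\liminf \log P_X(n)/\log n<\infty$. Then $\M$ is amenable.
\end{theorem}

The conclusions of Theorems \ref{A} and \ref{B} cannot be strengthened.

\begin{theorem}[proved in Section \ref{sec:real}]\label{D}
\leavevmode
\begin{enumerate}
\item Every finite group and every finite-by-$\Z$ group is the mapping class group of a minimal subshift with $P_X(n)=O(n)$.
\item For every $k\ge1$ there is a minimal subshift with $|\F|=\lim P_X(n)/n=k$.
\item Let $G$ be a countable locally finite group and let $\psi$ be non-decreasing and unbounded. There is a minimal subshift with $\M\cong G$ and $P_X(n)\le n\psi(n)$ for all large $n$.
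\end{enumerate}
\end{theorem}

We therefore have the exact list of groups that occur under each of the first two hypotheses. Part (3) also shows that Theorem \ref{A} fails under every superlinear complexity bound. We do not know whether $n\log n$ is the true threshold in Theorem \ref{B}; see Remark \ref{rem:open}.

All the proofs rest on one principle. By a theorem of Durand, Ormes and Petite \cite{DOP}, a flow equivalence can map a clopen set properly into itself only if the system is of substitution type. Schmieding and Yang used that theorem, for uniquely ergodic systems, to study mapping classes that rescale the invariant measure. We instead build the clopen set directly from words, which lets us bypass infinitesimals. Two consequences hold for every minimal subshift not of substitution type, whatever its complexity: $\M$ acts freely on the finite asymptotic classes, and products of $k$ generators stretch leaves by a factor subexponential in $k$. The first gives Theorem \ref{A}. The second lets us adapt the method of uniquely extendable words of Cyr and Kra \cite{CKstr}, which gives Theorem \ref{C}. For Theorem \ref{B} we improve subexponential stretching to polynomial stretching and then find an invariant cross section.

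Section 2 sets up notation, and Section 3 proves the results valid for all minimal subshifts. Sections 4, 5 and 6 treat linear, polynomial and $n\log n$ complexity. Section 7 contains the constructions.

\section{Mapping classes and their local representatives}
Write $\Sigma=\Sigma_TX$ and $P=P_X$, and denote the flow by $z\mapsto z+t$. We regard $X$ as a cross section of $\Sigma$, so that $x+1=Tx$. An \emph{arc} is a set $J=z+[a,b]$, and its length is $|J|=b-a$. All homeomorphisms of $\Sigma$ considered here preserve the direction of the flow, and $\alpha_f$ is the continuous cocycle defined by $f(z+t)=f(z)+\alpha_f(z,t)$. No point of $X$ is periodic on a half-line, by minimality.

\subsection{Flow codes}
A \emph{flow code} is a conjugacy $\phi\colon(C,T_C)\to(D,T_D)$ between return systems to non-empty clopen sets. Extending it affinely along leaves gives a homeomorphism $S_\phi$ of $\Sigma$. Taking $C=D$ gives a homomorphism $\Psi_C\colon\Aut(T_C)\to\M$. The group $\M$ acts by order automorphisms $f^*$ on the coinvariants $\mathcal G_T=C(X,\Z)/\{\gamma-\gamma\circ T\}$. We use the following known facts.

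\begin{theorem}\label{known}
Let $(X,T)$ be a minimal subshift.
\begin{enumerate}
\item Every mapping class contains a map $S_\phi$. A map isotopic to the identity has the form $z\mapsto z+\eta(z)$ with $\eta$ continuous \cite{PS,BCE}.
\item A map that preserves every leaf is isotopic to the identity, and $\ker\Psi_C=\langle T_C\rangle$ \cite[Propositions 3.1 and 3.2]{SY}.
\item If $f^*[1_C]=[1_C]$, then $[f]\in\Img\Psi_C$. If $\alpha_f(z,t)-t$ is bounded, then $[f]\in\Img\Psi_X$ \cite[Corollary 4.12 and the proof of Theorem 4.8]{SY}.
\item $(X,T)$ is conjugate to its return system on some proper clopen subset if and only if it is conjugate to the subshift of a primitive substitution \cite[Theorem 14]{DOP}.
\end{enumerate}
\end{theorem}

\subsection{Range and stretch}
For $x\in X$ and $0\le s<1$ put $\kappa(x+s)=(x_0,s)$. Points $z,z'$ \emph{agree} on an interval $I$ if $\kappa(z+t)=\kappa(z'+t)$ for all $t\in I$. In that case the arcs $z+I$ and $z'+I$ \emph{match}. For points of $X$ and integer endpoints this is the usual agreement of letters.

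\begin{definition}
A homeomorphism $g$ has \emph{range at most $\rho$} if $\kappa(g(z+t))=\kappa(g(z'+t))$ whenever $z,z'$ agree on an interval $[a,b]\ni t$ and both $g(z+[a,t])$ and $g(z+[t,b])$ have length at least $\rho$. Its \emph{stretch} is $\st(g)=\sup_{|J|\le1}|g(J)|$. For an integer $\Lambda\ge1$, we call $g$ \emph{$\Lambda$-controlled} if $g$ and $g^{-1}$ have range and stretch at most $\Lambda$. We call $g$ \emph{local} if it is $\Lambda$-controlled for some $\Lambda$.
\end{definition}

Note that $|g(J)|\le\st(g)(|J|+1)$. The maps $S_\phi$ are local, because $\kappa(S_\phi z)$ depends only on a bounded window of $z$. So every mapping class has a local representative.

If $\kappa(g(z+t))=\kappa(g(z'+t))$ for all $t$ in an interval, then $\alpha_g(z,t)-\alpha_g(z',t)$ is continuous and constant modulo $1$ there, hence constant. Thus a map of range $\rho$ takes matching arcs to arcs that match once their ends are trimmed, the first image losing length $\rho$ at each end.

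\begin{lemma}\label{basic}
Let $g$ have range at most the integer $\rho$.
\begin{enumerate}
\item If $J$ and $J'$ match, then $|g(J)|$ and $|g(J')|$ differ by at most $2\rho$.
\item If $f$ has range at most $\rho'$, then $fg$ has range at most $\rho'+\rho\st(f)$.
\item If $g$ is $\Lambda$-controlled, then $\kappa(g(z))$ is determined by the values $\kappa(z+t)$ with $|t|\le\Lambda(\Lambda+1)$.
\item Suppose $g(x+t)=x'+h(t)$ with $x,x'\in X$, and let $b\ge h(a)+\rho$ be an integer. Put $g'(z)=g(z+h^{-1}(b))-b$. Then $g'$ is isotopic to $g$, and $g'(x)=x'$. If $y$ agrees with $x$ on $[a,n]$ and $h(n)\ge b+\rho$, then $g'(y)$ lies in $X$ and agrees with $x'$ on $[b,h(n)-\rho]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (4) restate the remark above. For (2), the pieces trimmed after applying $g$ have $f$-images of length at most $\rho\st(f)$. For (3), the bound on $\st(g^{-1})$ shows that an arc of length $\Lambda(\Lambda+1)$ has $g$-image of length at least $\Lambda$.
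\end{proof}

\subsection{Asymptotic leaves}
Two leaves are \emph{asymptotic} if they contain points that agree on $[0,\infty)$. This is an equivalence relation, and $\M$ permutes its classes. We write $\asy$ for the set of classes with more than one leaf, and call the leaves in these classes asymptotic.

A word or a right-infinite sequence is \emph{left special} if it can be preceded in $X$ by two different letters. Right special words are defined likewise. There is at least one special word of each kind of length $n$, and there are at most $s(n)=P(n+1)-P(n)$. By compactness the set $LS$ of left special right-infinite sequences is non-empty, and
\begin{equation}\label{count}
1\le|\asy|\le|LS|\le\liminf s(n)\le\liminf P(n)/n .
\end{equation}
The right-infinite tails of the points in one class form a tree whose branch vertices lie in $LS$. Hence if $LS$ is finite, there are finitely many asymptotic leaves.

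\begin{lemma}\label{branch}
Let $g$ be $\Lambda$-controlled and let $x_{[0,\infty)}\in LS$. Then $g(x)=x'+t$ for some $x'\in X$ with $x'_{[0,\infty)}\in LS$ and some $|t|\le5\Lambda^2$.
\end{lemma}
\begin{proof}
Let $y$ agree with $x$ on $[0,\infty)$, with $y_{-1}\ne x_{-1}$. Define $\tau$ by $\alpha_g(x,\tau)=\Lambda$. The points $z=g(x+\tau)$ and $z'=g(y+\tau)$ agree on $[0,\infty)$. The arc $g(x+[-1-\Lambda,\tau])$ has length at most $b=\Lambda(\Lambda+3)$. If $z$ and $z'$ agreed on $[-b,\infty)$, the range of $g^{-1}$ would force $x$ and $y$ to agree on $[-1,\infty)$. So the half-line on which $z$ and $z'$ agree begins in $[-b,0]$, and its initial point gives $x'$.
\end{proof}

\section{General minimal subshifts}
\begin{lemma}\label{compress}
Let $g$ be a homeomorphism of $\Sigma$, and suppose $g(C)\subset C$ for a non-empty clopen $C\subset X$. If $g(C)\ne C$, then $(X,T)$ is of substitution type. If $g(C)=C$, then $g|_C\in\Aut(T_C)$ and $[g]=\Psi_C(g|_C)$.
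\end{lemma}
\begin{proof}
For small $\epsilon$, the open set $g(C+(-\epsilon,\epsilon))$ meets $X$ exactly in $D=g(C)$, so $D$ is clopen. Since $g$ preserves the order on leaves, it conjugates $T_C$ to $T_D$. The system $(C,T_C)$ is conjugate to a minimal subshift and is flow equivalent to $(X,T)$. Now apply Theorem \ref{known}(4) if $D\ne C$, and Theorem \ref{known}(2) if $D=C$.
\end{proof}

\subsection{Stretching}
For a finite symmetric set $S$ of local homeomorphisms, let $B_k$ be the set of products of at most $k$ elements of $S$.

\begin{theorem}\label{subexp}
Suppose $(X,T)$ is not of substitution type. Then the elements of $B_k$ are $\Lambda_k$-controlled, where $\log\Lambda_k=o(k)$.
\end{theorem}
\begin{proof}
We first claim that for every $L$ there is $R(L)$ such that
\begin{equation}\label{horizon}
|g(J)|\le2\rho+R(L)\quad\text{whenever $|J|\le L$ and $g$ has range at most $\rho$.}
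\end{equation}
Put $n=\lceil L\rceil+1$. For each word $w$ of length $n+1$, choose an extension $v$ of $w$ whose cylinder is a proper subset of the cylinder $[w]$. This is possible because $X$ has no isolated points. By minimality we can choose $R(L)$ so that every arc of length $R(L)$ contains an occurrence of each such $v$.

Suppose \eqref{horizon} fails. Take $x\in X$ with $J\subset x+[0,n]$, and put $w=x_{[0,n]}$. After trimming $\rho$ from each end, the arc $g(x+[0,n])$ still contains an occurrence of $v$. Let $g(x+t)$ be the point where the copy of $w$ inside this $v$ begins. Then $z\mapsto g(z+t)$ maps $[w]$ onto a proper subset of itself, contrary to Lemma \ref{compress}. This proves the claim.

Let the integer $r$ bound the ranges of the elements of $S$, and put $M_k=\max_{g\in B_k}\st(g)$. By Lemma \ref{basic}(2), the elements of $B_k$ have range at most $r\sum_{i<k}M_i$. For $k>j$, write $g\in B_k$ as $g'g''$ with $g'\in B_{k-j}$ and $g''\in B_j$. Applying \eqref{horizon} to $g'$ and the arcs $g''(J)$, $|J|\le1$, gives
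\[
M_k\le 2r\sum_{i<k-j}M_i+R(M_j).
\]
Given $\theta>1$, fix $j$ with $2r\theta^{-j}/(\theta-1)\le1/2$. By induction, $M_k\le c\theta^k$ for all $k$, where $c=\max\{M_j,2R(M_j)\}$. So stretch and range are both subexponential.
\end{proof}

\subsection{Finite asymptotic classes}
The following observation is essentially \cite[Corollary 3.3]{DDMP}.

\begin{lemma}\label{autfree}
If $\Psi_C(\phi)$ preserves an asymptotic class, then it is trivial.
\end{lemma}
\begin{proof}
Take $x\in C$ on a leaf of the class. For some $j$, the point $T_C^j\phi(x)$ is forward asymptotic to $x$ under $T_C$. The forward orbit of $x$ is dense, so $T_C^j\phi$ is the identity.
\end{proof}

Consider a class with finitely many leaves. It contains a point $x\in X$ such that no tail $x_{[t,\infty)}$ with $t\ge1$ is left special. Put $C_n=\{y\in X: y_{[0,n]}=x_{[0,n]}\}$. By compactness, for each $b\ge0$ and all large $n$, any point that agrees with $x$ on $[b,n]$ lies in $C_n$.

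Let $f$ be $\Lambda$-controlled and preserve this class. The leaf of $f(x)$ contains a point $x'$ that agrees with $x$ on a right half-line, and therefore on $[0,\infty)$. Define $h$ by $f(x+t)=x'+h(t)$. Lemma \ref{basic}(4) gives $f'$ isotopic to $f$ with
\begin{equation}\label{nest}
f'(C_n)\subset C_{\lfloor h(n)\rfloor-\Lambda}\qquad\text{for all large } n.
\end{equation}
Exchanging $x$ and $x'$ gives the same statement for $f^{-1}$ and $h^{-1}$.

\begin{proposition}\label{free}
If $[f]\ne1$ preserves a finite asymptotic class, then $[f]$ or $[f]^{-1}$ has a representative that maps some $C_n$ onto a proper subset of itself. In particular, if $(X,T)$ is not of substitution type, then $\M$ acts freely on the finite asymptotic classes.
\end{proposition}
\begin{proof}
Suppose $h(t)-t$ is bounded for $t\ge0$. Given $z\in\Sigma$, choose $t_i\to\infty$ such that $x+t_i\to z$ and $h(t_i)-t_i$ has a limit $c$. Then $f(z)=\lim(x'+h(t_i))=z+c$. So $f$ preserves every leaf and $[f]=1$, a contradiction.

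Hence, after replacing $f$ by $f^{-1}$ if necessary, $h(n)\ge n+\Lambda$ for infinitely many $n$. By \eqref{nest}, $f'(C_n)\subset C_n$ for some $n$. Equality would give $[f]=1$, by Lemmas \ref{compress} and \ref{autfree}.
\end{proof}

\subsection{Words with a margin}
Let $W=\{y\in X:y_{[0,n]}=w\}$ be a non-empty cylinder, and let $R\le n/2$ be an integer. We say $W$ has \emph{margin $R$} if every $y\in X$ with $y_{[R,n-R]}=w_{[R,n-R]}$ lies in $W$. If $P(m+2R)<2P(m)$, then some word of length $m$ extends uniquely by $R$ letters on both sides. This gives a cylinder with margin $R$ and $n+1=m+2R$.

The \emph{return word} of $y\in W$ is $y_{[0,r+n]}$, where $r$ is the first return time of $y$ to $W$. Call $\phi\in\Aut(T_W)$ \emph{one-block} if the return word of $\phi(y)$ depends only on that of $y$. Such an automorphism is determined by a self-map of the finite set of return words. The one-block automorphisms are closed under composition, so they form a finite group. Let $F_W\subset\M$ be its image under $\Psi_W$. The next lemma is a flow equivalence version of an argument of Cyr and Kra \cite{CKstr}.

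\begin{lemma}\label{margin}
Suppose $(X,T)$ is not of substitution type and $W$ has margin $R$. Let $g$ have range at most $\rho$, and suppose $g(x+t)=x'+h(t)$ with $x,x'\in W$. Assume that
\[
h(0)\le R-3\rho\qquad\text{and}\qquad h(n)\ge n-R+3\rho .
\]
Then $[g]=\Psi_W(\phi)$ for a one-block automorphism $\phi$ with $\phi(x)=x'$.
\end{lemma}
\begin{proof}
Put $\tau=h^{-1}(R)$ and $\phi(y)=g(y+\tau)-R$. By Lemma \ref{basic}(4) and the margin, $\phi(W)\subset W$ and $\phi(x)=x'$. By Lemma \ref{compress}, $\phi\in\Aut(T_W)$ and $[g]=\Psi_W(\phi)$.

Let $y,y'\in W$ have the same return word, with return time $r$. The arcs $y+[0,\tau]$ and $y+[r+\tau,r+n]$ match $x+[0,\tau]$ and $x+[\tau,n]$. By Lemma \ref{basic}(1), their images have length at least $\rho$. Hence $g(y+[\tau,r+\tau])$ and $g(y'+[\tau,r+\tau])$ match. So $\phi(y)$ and $\phi(y')$ have the same return time $r'$ and agree on $[R,r'+R]$. Both read $w$ on $[0,n]$ and on $[r',r'+n]$, so their return words are equal.
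\end{proof}

\section{The mapping class group in linear complexity}
\begin{theorem}\label{thm:lin}
Let $(X,T)$ be a minimal subshift with finitely many asymptotic leaves. The elements of finite order in $\M$ form a finite normal subgroup $\F$, which acts freely on $\asy$ and equals $\Img\Psi_C$ for some clopen $C$. The quotient $\M/\F$ is infinite cyclic if $(X,T)$ is of substitution type, and trivial otherwise.
\end{theorem}

Together with \eqref{count}, this gives Theorem \ref{A}.

\begin{remark}
Espinoza and Maass show that $LS$ is finite for every $\mathcal S$-adic subshift given by an everywhere growing directive sequence of finite alphabet rank. This is the Claim in the proof of \cite[Theorem 1.3]{EM}, applied to reversed sequences. So Theorem \ref{thm:lin} covers all minimal subshifts of finite topological rank.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
If $(X,T)$ is not of substitution type, then $\M$ acts freely on the finite non-empty set $\asy$ by Proposition \ref{free}. In this case $\F=\M$.

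Suppose $(X,T)$ is of substitution type. To determine the group and its action on $\asy$, we may assume that $X$ is a primitive substitution subshift. It is then uniquely ergodic, with invariant measure $\mu$, and linearly recurrent \cite{DHS}. So there is $K$ with
\[
\frac1{K|w|}\le\mu([w])\le\frac K{|w|}
\]
for every word $w$ of $X$. By unique ergodicity, the limit $\lambda(f)=\lim_{t\to\infty}\alpha_f(z,t)/t$ exists uniformly in $z$. It defines a homomorphism $\lambda\colon\M\to\mathbb R_{>0}$, which is the map $R_\mu$ of \cite{SY}. Counting visits along a leaf shows that if $f(C)=D$ for clopen sets $C,D$, then $\mu(C)=\lambda(f)\mu(D)$. So $\lambda$ is non-trivial by Theorem \ref{known}(4). By Proposition \ref{free}, $\F=\ker\lambda$ acts freely on $\asy$. Hence $\F$ is finite, and it is the set of elements of finite order.

The stabilizer $H$ of a class in $\asy$ has finite index in $\M$. Let $[f]\in H$ with $\lambda(f)>1$. By \eqref{nest}, $f'(C_n)\subset C_{n+1}$ for all large $n$. The cylinders $C_n$ do not stabilize, since otherwise $x$ would have a periodic tail. So we may choose a large $n$ with $C_{n+1}\ne C_n$. Then $C_n\setminus C_{n+1}$ contains a cylinder of length $n+2$, and
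\[
\frac1{\lambda(f)}\le\frac{\mu(C_{n+1})}{\mu(C_n)}\le1-\frac1{2K^2}.
\]
Thus $\lambda(H)$ is discrete. It follows that $\lambda(\M)$ is discrete, hence infinite cyclic.

It remains to find $C$, in either case and for the original subshift. Choose an integer $m$ with $\sum_{f\in\F}f^*[1]\le(m-1)[1]$. Choose a non-empty clopen $U$ such that $U,\dots,T^{m-1}U$ are disjoint. The class $\omega=\sum_{f\in\F}f^*[1_U]$ is non-zero, positive and fixed by $\F$, and $m\omega\le(m-1)[1]$. So $\omega=[\gamma]$, where $\gamma\ge0$ has integral at most $1-1/m$ for every invariant probability measure.

Take a Kakutani--Rokhlin partition with $\gamma$ constant on its levels, and with towers so high that the sum of $\gamma$ over each tower is less than its height. Selecting that many levels from each tower gives a clopen $C$ with $[1_C]=\omega$. By Theorem \ref{known}(3), $\F\subset\Img\Psi_C$. Conversely, $\Img\Psi_C$ is finite by Lemma \ref{autfree}, so it lies in $\F$.
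\end{proof}

\section{The mapping class group in polynomial complexity}
\begin{theorem}\label{thm:poly}
Let $(X,T)$ be a minimal subshift such that, for some $d$, we have $P(N)\le N^d$ for infinitely many $N$. Then $\M$ is amenable.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:lin} we may assume that $(X,T)$ is not of substitution type. Fix a finite symmetric set $S$ of local homeomorphisms and a constant $A>0$. Let $N$ be large with $P(N)\le N^d$, and put $k=\lfloor A\log N\rfloor$ and $R=\lfloor N^{1/2}\rfloor$. By Theorem \ref{subexp}, the elements of $B_{2k}$ are $\Lambda$-controlled for some $\Lambda\le N^{1/10}$.

The sequence $P(1+2Ri)$ cannot double $\lceil d\log_2N\rceil+1$ times in a row starting from $i=0$. So there is a cylinder $W$ with margin $R$ and $n\le N^{2/3}$. Fix $x\in W$. To each $f\in B_k$ attach the word spelled by the letters along the arc $f(x+[0,n])$. Its length is at most $N$, so at most $N^{d+1}$ words arise.

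Suppose $f_1$ and $f_2$ receive the same word, and put $g=f_2^{-1}f_1$. Moving the endpoints of $f_1(x+[0,n])$ by at most $1$ gives an arc that matches $f_2(x+[0,n])$. Apply $f_2^{-1}$ to both arcs. We find a point $x'$ on the leaf of $g(x)$ that agrees with $x$ on $[\Lambda,n-\Lambda]$, and so lies in $W$.

The pieces trimmed from these two matching arcs have length $O(\Lambda^2)$, so their images under $f_2^{-1}$ have length $O(\Lambda^3)$. Writing $g(x+t)=x'+h(t)$, we therefore have $|h(0)|=O(\Lambda^3)$ and $|h(n)-n|=O(\Lambda^3)$. Since $\Lambda^3=o(R)$, Lemma \ref{margin} gives $[g]\in F_W$.

Consequently, the finite sets $E_i=\{[f]:f\in B_i\}\,F_W$ satisfy $|E_k|\le N^{d+1}|E_0|$. For some $i<k$ we then have $|E_{i+1}|\le N^{(d+1)/k}|E_i|$. Moreover $E_{i+1}$ contains $E_i$ and $[f]E_i$ for all $f\in S$. The factor $N^{(d+1)/k}$ tends to $e^{(d+1)/A}$ as $N\to\infty$. As $S$ and $A$ are arbitrary, $\M$ satisfies F{\o}lner's condition.
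\end{proof}

\section{The mapping class group in complexity $n\log n$}
\begin{theorem}\label{thm:log}
Let $(X,T)$ be a minimal subshift that is not of substitution type. Suppose that, for some $c$, we have $P(N)\le cN\log N$ for infinitely many $N$. Then $\M$ is locally finite.
\end{theorem}

Throughout this section $(X,T)$ is not of substitution type. We first treat automorphisms. For minimal subshifts, the following lemma improves the bound in \cite[Theorem 1.1]{PaS}.

\begin{lemma}\label{autlf}
If $\liminf P(n)/n^{4/3}=0$, then $\Aut(T)/\langle T\rangle$ is locally finite.
\end{lemma}
\begin{proof}
Let $S$ be a finite symmetric set of automorphisms given by block codes of radius $r\ge1$. Put $\epsilon=1/(200r)$, and take a large $N$ with $P(N)\le\epsilon N^{4/3}$. Put $R=\lfloor N^{2/3}\rfloor$ and $k=\lfloor R/(10r)\rfloor$. The interval $[N/2,N]$ contains at least $N^{1/3}/5$ consecutive steps of size $2R$. On one of them, $P(m+2R)-P(m)\le5\epsilon N<P(m)$. So there is a cylinder $W$ with margin $R$ and $n<N$. Fix $x\in W$.

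Let $f_1,\dots,f_l\in B_k$ represent the distinct cosets $[f]F_W$ with $f\in B_k$. We claim that the words $(T^tf_ix)_{[0,n]}$, for $1\le i\le l$ and integers $0\le t\le R/10$, are distinct. Suppose $(i,t)$ and $(j,u)$ give the same word, and put $g=f_j^{-1}T^{t-u}f_i$. Then $gx$ agrees with $x$ on $[R,n-R]$, so $gx\in W$. Since $g$ has range at most $R/3$, Lemma \ref{margin} gives $[g]\in F_W$, and so $i=j$. If $t>u$, the margin now gives $T^{t-u}W\subset W$, so $x$ has a periodic tail. The case $t<u$ is symmetric, and the claim follows.

Hence $l\le10P(N)/R<k$. The sets $\{[f]:f\in B_i\}F_W$ therefore stop growing at some $i<k$, and $S$ generates a finite subgroup of $\M$.
\end{proof}

From now on we assume the hypothesis of Theorem \ref{thm:log}, and $N$ denotes a large integer with $P(N)\le cN\log N$. Averaging gives integers $m\in[N/12,N/6)$ and $m'\in[N/2,N)$ with
\begin{equation}\label{levels}
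s(m),\ s(m')\le\sigma:=\lceil13c\log N\rceil .
\end{equation}

\subsection{A linear representation}
For a local homeomorphism $g$, define a function on arcs by $\ell_g(J)=|g(J)|$. Its class modulo bounded functions depends only on $[g]$, by Theorem \ref{known}(1). Let $G\subset\M$ be generated by the classes of a finite symmetric set $S$ of local homeomorphisms. Let $V$ be the real span of the classes of $\ell_g$, for $[g]\in G$. The group $G$ acts linearly on $V$ by precomposition.

\begin{lemma}\label{findim}
The space $V$ is finite dimensional. If $f$ is local and $[f]\in G$, then $f^k$ is $\Lambda_k$-controlled with $\Lambda_k$ polynomial in $|k|$.
\end{lemma}
\begin{proof}
Let $V_k$ be the span of the classes of $\ell_g$ with $g\in B_k$, and take $k=\sigma+1$. Up to a bounded error, $\ell_g$ is given by the Birkhoff sums of the function $x\mapsto\alpha_g(x,1)$. By Theorem \ref{subexp} and Lemma \ref{basic}(3), for $g\in B_k$ this function depends on $N^{o(1)}$ consecutive coordinates. It is therefore cohomologous to a function of $x_{[0,m']}$.

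The functions of $x_{[0,m']}$, modulo coboundaries of functions of $x_{[0,m')}$, form a space of dimension $s(m')+1$. So $\dim V_k\le k$. Since $\dim V_0=1$, we have $V_i=V_{i+1}$ for some $i<k$. Then $V_i$ is $G$-invariant, and $V=V_i$.

Let $v=(\ell^1,\dots,\ell^D)$ consist of linear combinations of the $\ell_g$ whose classes form a basis of $V$. There is a matrix $A$ with $v(f(J))=Av(J)+O(1)$ uniformly in $J$. Suppose $A$ has an eigenvalue $\theta$ with $|\theta|>1$. A left eigenvector gives an unbounded complex combination $\ell$ with $\ell(f(J))=\theta\ell(J)+O(1)$. If $|\ell(J)|$ is large enough, then $|\ell(f^k(J))|$ grows exponentially in $k$. But $|\ell(J')|=O(|J'|+1)$ for all arcs $J'$, so this contradicts Theorem \ref{subexp}.

Thus $\|A^k\|=O(k^{D-1})$ and $v(f^k(J))=A^kv(J)+O(k^D)$. Length is a linear combination of the $\ell^i$ up to a bounded error, so $\st(f^k)=O(k^D)$. The same holds for $f^{-1}$, and Lemma \ref{basic}(2) then bounds the ranges.
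\end{proof}

\subsection{An invariant cross section}
\begin{proposition}\label{section}
Every element of $\M$ has a non-zero power in $\Img\Psi_C$ for some clopen $C$.
\end{proposition}
\begin{proof}
Let $f$ be local. Call a quantity \emph{small} if it is bounded by a fixed power of $\log N$. Fix $x^0\in X$ with $x^0_{[0,\infty)}\in LS$. By Lemmas \ref{branch} and \ref{findim}, for $0\le j\le\sigma$ the point $f^j(x^0)$ lies at small distance along its leaf from a point $x^j$ with $x^j_{[0,\infty)}\in LS$. By \eqref{levels}, two of these points, say $x=x^i$ and $x'=x^j$, agree on $[0,N/3]$. Put $g=f^{j-i}$ and write $g(x+t)=x'+h(t)$.

Choose a small integer $\Lambda\ge|h(0)|,|h^{-1}(0)|$ such that $g^a$ is $\Lambda$-controlled for all $|a|\le\sigma+1$. Put $L=\lfloor\sqrt N\rfloor$. What follows is symmetric under exchanging $(x,g,h)$ with $(x',g^{-1},h^{-1})$.

\smallskip
\emph{Case 1: the words $x_{[t,t+m)}$, $0\le t\le2L$, are distinct.}
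At most $\sigma$ of them are left special, and at most $\sigma$ are right special. So there is $n\in[m+L+\Lambda,m+2L]$ such that none of the words $x_{[t-m,t)}$ with $n-\Lambda<t\le n$ is right special. A point that agrees with $x$ on $[L,n-\Lambda]$ then agrees with $x$ on $[L,n]$. By symmetry we may assume $h(n)\ge n$.

For $0\le t\le L$ let $W_t=\{y\in X:y_{[t,n]}=x_{[t,n]}\}$. We have $W_t\subset W_{t+1}$, and the inclusion is strict only if $x_{[t+1,t+1+m)}$ is left special. So at most $\sigma$ of these inclusions are strict. Define a non-decreasing sequence by
\[
t_0=0,\qquad t_{i+1}=\lceil h(t_i)\rceil+\Lambda .
\]

We claim that $t_i\le2i\Lambda(\Lambda+3)$ for $i\le\sigma+1$. Put $J_i=x+[0,t_i]$, and suppose the bound holds up to $i$. Then $t_{i+1}$ is small, so $J_{i+1}$ matches $x'+[0,t_{i+1}]$. The latter arc is covered by $g(J_i)$ and two arcs of length at most $\Lambda+1$. By Lemma \ref{basic}(1),
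\[
|g^a(J_{i+1})|\le|g^{a+1}(J_i)|+2\Lambda(\Lambda+3)\qquad(0\le a\le\sigma).
\]
The same inequality holds for all earlier indices. Iterating it from $a=0$ down to the point $J_0$ proves the bound for $t_{i+1}$.

In particular $t_{\sigma+1}\le L$, so $W_{t_i}=W_{t_{i+1}}=:C$ for some $i\le\sigma$. Apply Lemma \ref{basic}(4) with $a=t_i$ and $b=t_{i+1}$. For $y\in C$, the point $g'(y)$ agrees with $x$ on $[t_{i+1},n-\Lambda]$, and hence on $[t_{i+1},n]$. So $g'(C)\subset C$, and $[g]\in\Img\Psi_C$ by Lemma \ref{compress}.

\smallskip
\emph{Case 2: two of these words coincide.}
Then $x_{[2L,m]}$ has least period $q\le2L$. Let $\omega$ be its bi-infinite $q$-periodic extension. Two shifts of $\omega$ that share $q$ consecutive letters are equal. Put $R=\Lambda(\Lambda+1)$.

By Lemma \ref{basic}(3), $\kappa(x'+h(t+q))=\kappa(x'+h(t))$ for $t\in[N^{0.6},N^{0.8}]$. So $h(t+q)-h(t)$ is a constant integer $q'$ on this interval. The image of the interval under $h$ lies well inside $[2L,m]$ and is much longer than $q$, so $q$ divides $q'$. In the same way, $h^{-1}(t+q)-h^{-1}(t)$ is a constant multiple $q''$ of $q$ on this interval. Composing near $t=N^{0.7}$ gives $q'q''=q^2$, so $q'=q''=q$.

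Suppose $y\in X$ reads a factor of $\omega$ on $[a-R,b+R]$. The window of radius $R$ about each $t\in[a,b]$ then matches a window of $x$ near $N^{0.7}$ with the same phase. By Lemma \ref{basic}(3), the arc $g(y+[a,b])$ reads a factor of $\omega$, and its length is within $q$ of $b-a$. The same holds for $g^{-1}$.

A \emph{run} is an arc $y+[a,b]$ such that $y_{[a,b]}$ is a maximal factor of $\omega$. Runs have bounded length, and distinct runs overlap in length less than $q$. Put $E=2R+q+1$. By the previous paragraph, $g$ carries the middle of a run $J$ of length at least $N/200$ into a run $J'$ with $|J'|\ge|J|-E$. Likewise $g^{-1}$ carries the middle of $J'$ into a run. That run has a long overlap with $J$, so it equals $J$. Hence $|J|$ and $|J'|$ differ by at most $E$.

Only $O(\log N)$ numbers in $[N/100,N/50]$ are lengths of runs. Indeed, each such length gives $\lfloor N/2\rfloor$ words of length $N$ with a marked run, one for each offset, the run being shown with its two neighbouring letters. A word of length $N$ contains at most $200$ such runs, and $P(N)\le cN\log N$. Since $E\log N=o(N)$, some $l_0\in[N/100,N/50]$ differs by more than $E$ from the length of every run.

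Let $C$ be the set of initial points of runs longer than $l_0$. It is clopen, and it is non-empty because $m-2L>N/50$. The correspondence $J\mapsto J'$ gives a bijection $\phi$ of $C$ that preserves the order along leaves. It has the form $\phi(y)=g(y)+\beta(y)$, where $\beta$ depends on a bounded window of $y$. So $\phi\in\Aut(T_C)$, and $[g]=\Psi_C(\phi)$ by Theorem \ref{known}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Each return system $(C,T_C)$ is conjugate to a minimal subshift whose complexity is at most $P(Kn)$ for some constant $K$. By Lemma \ref{autlf}, every $\Img\Psi_C$ is locally finite. By Proposition \ref{section}, $\M$ is a torsion group.

Let $G\subset\M$ be finitely generated, and let $V$ be as in Lemma \ref{findim}. By Schur's theorem on finitely generated torsion linear groups, $G$ acts on $V$ through a finite group. The kernel $G_0$ has finite index, so it is finitely generated. For $[g]\in G_0$, the difference $|g(J)|-|J|$ is bounded. So $G_0\subset\Img\Psi_X$ by Theorem \ref{known}(3). Hence $G_0$ is finite, and so is $G$.
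\end{proof}

\section{Groups that occur as mapping class groups}\label{sec:real}
We now prove Theorem \ref{D}. Block constructions over finite groups were used to realize automorphism groups in \cite{DDMP} and \cite{PaS}, and ours follow the same pattern. The additional work is to exclude all other mapping classes.

For a Sturmian subshift $(Y,\sigma)$ we have $P_Y(n)=n+1$, so $\F$ is trivial. The Fibonacci subshift thus realizes $\Z$. On a given alphabet only countably many subshifts are of substitution type, since each is specified by a substitution, a clopen set, and a locally constant map from that set to words. So some Sturmian subshift realizes the trivial group.

The map $T(y,j)=(\sigma y,j+1)$ on $Y\times\Z/k$ is minimal, because $\sigma$ is totally minimal. It has complexity $k(n+1)$. The automorphism $(y,j)\mapsto(y,j+1)$ has order $k$ modulo $\langle T\rangle$. With Theorem \ref{A}, this proves Theorem \ref{D}(2).

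\subsection{The construction}
Let $H$ be a non-trivial finite group. Call a word $w_0\cdots w_{q-1}\in H^q$ \emph{marked} if it contains every word of length two, if $w_{q-2}\ne w_{q-1}$, and if $w_1w_2w_3$ is its only occurrence of three equal consecutive letters. In a concatenation of marked words, the triples of equal letters locate the cutting points. The number of marked words tends to infinity with $q$, and $H$ acts freely on them by left multiplication.

Take non-trivial finite groups $H_0\le H_1\le\cdots$ and $H_k$-equivariant injections $\tau_k\colon H_{k+1}\to H_k^{q_k}$ with marked values. Level $k$ is \emph{plain} if $H_{k+1}=H_k$ and $\tau_k(a)=aw$ for a word $w$ with $w_0=1$. The \emph{$k$-block with label $a\in H_k$} is $\tau_0\cdots\tau_{k-1}(a)$. It has length $n_k=q_0\cdots q_{k-1}$. Let $X$ consist of the sequences all of whose factors occur in blocks.

Every $(k+1)$-block contains every concatenation of two $k$-blocks, so $X$ is minimal. Every point is a concatenation of $k$-blocks. By induction on $k$, any $2n_k$ consecutive letters determine the cutting points. In particular $X$ is infinite. Counting factors of pairs of $k$-blocks gives
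\begin{equation}\label{cx}
P(n)\le|H_k|^2q_{k-1}\,n\qquad(n_{k-1}<n\le n_k).
\end{equation}

Multiplying the labels of all $k$-blocks on the left by $\gamma\in H_k$ defines an automorphism of range $O(n_k)$. By equivariance, it does the same to the labels at all higher levels. It preserves all cutting points, so it is not a power of $T$ unless $\gamma=1$. Thus $\bigcup_kH_k$ embeds in $\M$.

Suppose the levels $i,\dots,j-1$ are plain. Then the label of a $j$-block is determined by the label and position of any one of its $i$-blocks. Consequently:
\begin{equation}\label{ls}
\text{if $x_{[0,\infty)}\in LS$, then a $j$-block of $x$ begins in $[0,n_i)$.}
\end{equation}
To see this, let $y$ agree with $x$ on $[0,\infty)$, with $y_{-1}\ne x_{-1}$. The two points have the same cutting points. Their $i$-blocks containing position $-1$ differ, while their next $i$-blocks are equal. So these two consecutive $i$-blocks lie in different $j$-blocks.

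\begin{proof}[Proof of Theorem \ref{D}(1)]
Let $H$ be a non-trivial finite group. Make every level plain with group $H$, using at each level one of two fixed marked words of the same length. The complexity is linear by \eqref{cx}. By \eqref{ls} with $i=0$, an element of $LS$ begins with a $j$-block for every $j$, so it is determined by its first letter. Hence $|\F|\le|LS|\le|H|$, and $\F=H$. The subshift determines its blocks, and so it determines the word used at each level. We obtain uncountably many subshifts, so one of them is not of substitution type. For that one $\M\cong H$.

A finite-by-$\Z$ group other than $\Z$ has the form $H\rtimes_\theta\Z$ with $H$ finite and non-trivial. Choose a marked word $w$ of prime length $q$ with $w_0=1$, and use the substitution $\xi(a)=\theta(a)w$ at every level. The group $H$ acts letter by letter, and the argument above again gives $\F=H$.

The map $\tilde\xi(x+t)=\xi(x)+qt$ is a homeomorphism of $\Sigma$. It satisfies $\lambda(\tilde\xi)=q$, and $\tilde\xi\gamma=\theta(\gamma)\tilde\xi$ for $\gamma\in H$. Cylinders of a primitive substitution of constant length have rational measure. So all values of $\lambda$, being ratios $\mu(C)/\mu(D)$, are rational. As $q$ is prime, it generates the cyclic group $\lambda(\M)$. Hence $\M\cong H\rtimes_\theta\Z$.
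\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(3)]
By part (1) we may assume that $G$ is the union of a strictly increasing chain of non-trivial finite groups $G_a$. Choose non-decreasing lengths $q(a)$ so large that the marked words in $G_a^{q(a)}$ form at least $[G_{a+1}:G_a]$ orbits.

Stage $a$ of the construction consists of plain levels $i,\dots,j-1$ with group $G_a$ and length $q(a)$, followed by an equivariant injection $\tau_j\colon G_{a+1}\to G_a^{q(a)}$ with marked values. We take $j$ so large that $j-3>i$, $n_{j-3}\ge n_i^2$, and $\psi(n_j)\ge|G_{a+1}|^2q(a+1)$. By \eqref{cx}, $P(n)\le n\psi(n)$ for large $n$. Since $\M$ contains the infinite torsion group $G$, the subshift is not of substitution type.

Let $f$ be local. We show that $[f]\in G$. Consider a late stage, with levels $i$ and $j$ as above; implied constants depend only on $f$. By Lemma \ref{branch} and \eqref{ls}, there are points $x,x''\in X$, each with a $j$-block beginning at $0$, such that $f(x)=x''+O(n_i)$. Choose $\gamma\in H_i$ so that $x'=\gamma x''$ agrees with $x$ on $[0,n_j)$. Put $g=\gamma f$ and write $g(x+t)=x'+h(t)$. The ranges of $g^{\pm1}$ and the numbers $h^{\pm1}(0)$ are all $O(n_i)$.

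Put $k=j-3$, $n=4n_k-1$ and $R=\lfloor n_k/2\rfloor$. The cylinder $W$ of $x_{[0,n]}$ has margin $R$. Indeed, the letters on $[R,n-R]$ determine the cutting points of level $k$, and they include a complete $i$-block from each of the four $k$-blocks.

After exchanging $(x,g)$ with $(x',g^{-1})$ if necessary, we have $h(n)\ge n$. Since $n_k\ge n_i^2$, Lemma \ref{margin} applies at a sufficiently late stage. It gives $[g]=\Psi_W(\phi)$, where $\phi$ is one-block and $\phi(x)=x'$.

The word $x_{[0,n]}$ lies in a $(k+1)$-block, so it occurs in every $(k+2)$-block. Each return word to $W$ therefore lies in a pair of $(k+2)$-blocks, and so occurs in $x_{[0,n_j)}$. As $x$ and $\phi(x)$ agree on $[0,n_j)$, the map $\phi$ fixes every return word. Thus $\phi$ is the identity, and $[f]=\gamma^{-1}\in G$.
\end{proof}

\begin{remark}\label{rem:open}
Some complexity bound is needed in Theorem \ref{B}. A minimal product of two Sturmian subshifts has quadratic complexity, so it is not of substitution type, and shifting one factor gives a mapping class of infinite order. We have not decided the range between $n\log n$ and $n^2$. In view of \cite{CKquad}, it would be interesting to know whether a minimal subshift with $\liminf P_X(n)/n^2=0$ that is not of substitution type can have a mapping class of infinite order. We also do not know whether Theorem \ref{C} extends to the stretched exponential range of \cite{CKstr}.
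\end{remark}

\begin{thebibliography}{99}
\bibitem{BCE} M. Boyle, T. M. Carlsen and S. Eilers, \emph{Flow equivalence and isotopy for subshifts}, Dyn. Syst. 32 (2017), with corrigendum; arXiv:1511.03478.
\bibitem{BC} M. Boyle and S. Chuysurichay, \emph{The mapping class group of a shift of finite type}, J. Mod. Dyn. 13 (2018); arXiv:1704.03916.
\bibitem{CKlin} V. Cyr and B. Kra, \emph{The automorphism group of a shift of linear growth: beyond transitivity}, Forum Math. Sigma 3 (2015); arXiv:1411.0180.
\bibitem{CKquad} V. Cyr and B. Kra, \emph{The automorphism group of a shift of subquadratic growth}, Proc. Amer. Math. Soc. 144 (2016); arXiv:1403.0238.
\bibitem{CKstr} V. Cyr and B. Kra, \emph{The automorphism group of a minimal shift of stretched exponential growth}, J. Mod. Dyn. 10 (2016); arXiv:1509.08493.
\bibitem{DDMP} S. Donoso, F. Durand, A. Maass and S. Petite, \emph{On automorphism groups of low complexity subshifts}, Ergodic Theory Dynam. Systems 36 (2016); arXiv:1501.00510.
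\bibitem{DHS} F. Durand, B. Host and C. Skau, \emph{Substitutional dynamical systems, Bratteli diagrams and dimension groups}, Ergodic Theory Dynam. Systems 19 (1999).
\bibitem{DOP} F. Durand, N. Ormes and S. Petite, \emph{Self-induced systems}, J. Anal. Math. 135 (2018); arXiv:1511.01320.
\bibitem{EM} B. Espinoza and A. Maass, \emph{On the automorphism group of minimal $\mathcal S$-adic subshifts of finite alphabet rank}, Ergodic Theory Dynam. Systems 42 (2022); arXiv:2008.05996.
\bibitem{PS} W. Parry and D. Sullivan, \emph{A topological invariant of flows on 1-dimensional spaces}, Topology 14 (1975).
\bibitem{PaS} R. Pavlov and S. Schmieding, \emph{Local finiteness and automorphism groups of low complexity subshifts}, Ergodic Theory Dynam. Systems 43 (2023); arXiv:2107.06062.
\bibitem{SY} S. Schmieding and K. Yang, \emph{The mapping class group of a minimal subshift}, Colloq. Math. 163 (2021). Statement numbers refer to arXiv:1810.08847.
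\end{thebibliography}
\end{document}
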